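\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amsfonts}
\newcommand{\eK}{\mathrm{K}}
\newcommand{\eE}{\mathrm{E}}
\newcommand{\ev}[1]{\langle #1\rangle_{\rm ev}}

\title{A universal law for the late-time development of heavy-flavour flow harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Transport simulations find that the elliptic and triangular flow of charm quarks, sorted by decoupling time, go through a negative dip and end in a large positive peak. We derive this structure analytically, for any harmonic, quark mass and coupling to the medium. The dip is a van Hove singularity of the decoupling surface. If the last part of the fireball to cool is a ring, then at small eccentricity $\epsilon$ the curve $v_n(\tau)$ tends to a universal ratio of Legendre functions, and all the transport dynamics is contained in one amplitude. The two lobes have areas of order $\sqrt\epsilon$, parametrically larger than the final flow, and they cancel at this order. They can even be reversed with an arbitrarily small change of the final linear response. For Gubser flow we obtain their orientation in closed form: it agrees with the simulations for $n=2,3$, persists for $n=4$ and is inverted for $n=5,6,7$. In this background the whole simulated sequence of signs occurs for quarks which never interact. We also give the corresponding law for Gaussian event-by-event fluctuations.}

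\begin{document}
\maketitle

\section{Introduction}
Charmed hadrons produced in nuclear collisions at RHIC and at the LHC display a sizeable elliptic flow, and a triangular flow has also been observed~\cite{STAR,CMS}. Heavy quarks are created in hard processes with no preferred azimuth, so these harmonics probe their interaction with the quark-gluon plasma. The anisotropy can arise in two ways. The quarks may be dragged by the collective expansion, or they may simply leave the fireball more easily in some directions than in others. The second possibility, the escape mechanism, was argued in Ref.~\cite{He} to be the main source of the light-parton flow in a transport model.

To tell the two apart, Beraudo, De Pace, Monteno, Nardi and Prino~\cite{source,proc} sorted the charm quarks of a Langevin simulation by the proper time $\tau$ at which they decouple. Both $v_2(\tau)$ and $v_3(\tau)$ turned out to be positive at early times, to reach a negative minimum when the emission is most intense, and to become large and positive at the end. The pattern changed little between weak-coupling and lattice transport coefficients, and it resembled that of the emitting fluid cells. The authors related the last peak to the shape of the decoupling surface, and read the final signal as the balance of these contributions. Their evidence was numerical and covered two harmonics and two sets of coefficients.

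Other studies have followed the anisotropy of all the heavy quarks as a function of time~\cite{RvH}, switched off the bulk flow~\cite{Nahrgang}, or varied the decoupling temperature~\cite{Katz}. For light hadrons, flow angles were computed on time slices of the freeze-out surface in Ref.~\cite{Qiu}. Recent heavy-flavour calculations include event-by-event backgrounds and lattice input~\cite{Tang,Fu}, comparisons with charm hydrodynamics~\cite{Schulz} and non-Gaussian momentum transfers~\cite{RSW}. Analytic results for flow harmonics concern mainly the first order in the opacity~\cite{Bachmann,Ambrus} or particles close to equilibrium~\cite{SS,Hatta}. To our knowledge, no analytic result exists for the dependence on the decoupling time at finite coupling.

Here we determine the late-time part of this dependence for all harmonics and all couplings. Our starting point is that the emission rate is a weighted density of states of the function which gives the decoupling time at each transverse position. It therefore has the singularities found by van Hove for the vibrations of a crystal~\cite{vanHove}, and near them the harmonics are controlled by a few points of the fireball. This leads to the closed formula~(\ref{eq:main}), which is our main result. It also changes the interpretation of the simulated curves: their late lobes record the geometry of the isotherm, and do not reveal how the final flow was generated.

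Sec.~\ref{sec:transport} introduces the observables and the single property of the dynamics that we need. Sec.~\ref{sec:medium} describes the decoupling surface and computes it for Gubser flow. The general results are derived in Sec.~\ref{sec:flow}. In Sec.~\ref{sec:results} we evaluate the amplitude in solvable cases and compare with the findings of Ref.~\cite{source}. Sec.~\ref{sec:discussion} collects the conclusions and their limits.

\section{The transport framework}\label{sec:transport}
We assume longitudinal boost invariance. Let $\vec x=(r,\phi)$ be the transverse position of a quark and $\vec p$ its momentum, with azimuth $\phi_p$, in the frame comoving with the longitudinal expansion. The phase-space density per unit rapidity obeys
\begin{equation}
\partial_\tau f+\vec v\cdot\nabla f-\frac1\tau\frac{\partial(p_zf)}{\partial p_z}=C[f],\qquad \vec v=\frac{\vec p_T}{E_p}.
\label{eq:kinetic}
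\end{equation}
For the relativistic Langevin equation $C[f]=\partial_{p^i}\{A^if+\partial_{p^j}(B^{ij}f)\}$, where $A^i$ and $B^{ij}$ follow from boosting the drag and the diffusion coefficients $\kappa_\perp$, $\kappa_\|$ out of the fluid rest frame. A quark decouples the first time its local temperature falls to $T_{\rm dec}$, and is then removed from $f$.

For a fixed momentum bin $\mathcal B$, invariant under azimuthal rotations, we define
\begin{equation}
\rho_m=\int_{\mathcal B}d^3p\,e^{im\phi_p}f,\qquad
\vec\jmath_m=\int_{\mathcal B}d^3p\,\vec v\,e^{im\phi_p}f,\qquad
\partial_\tau\rho_m+\nabla\cdot\vec\jmath_m\equiv\mathcal C_m.
\label{eq:moments}
\end{equation}
The source $\mathcal C_m$ is the corresponding moment of the collision term, plus the effect of the longitudinal expansion if the bin restricts $p_z$. Let $J_m(\tau)d\tau$ be the sum of $e^{im\phi_p}$ over the quarks which decouple in $d\tau$ with momentum in $\mathcal B$. Then
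\begin{equation}
\frac{dN}{d\tau}=J_0(\tau),\qquad v_m(\tau)=\frac{{\rm Re}\,J_m(\tau)}{J_0(\tau)},\qquad U_m(\tau)\equiv\int_\tau^\infty d\tau'\,J_m(\tau'),
\end{equation}
where $U_m$ is the contribution of the quarks which have still to decouple.

Near its latest points the isotherm is a graph $\tau=\tau_f(\vec x)$ with $|\nabla\tau_f|<1$. Along any trajectory $\tau-\tau_f(\vec x)$ then grows, at the rate $1-\vec v\cdot\nabla\tau_f>0$, so this part of the surface is crossed only outwards. Counting the crossings gives its exact contribution,
\begin{equation}
J_m(\tau)=\int d^2x\;g_m(\vec x)\,\delta\big(\tau-\tau_f(\vec x)\big),\qquad
g_m=\big(\rho_m-\vec\jmath_m\cdot\nabla\tau_f\big)_{\tau=\tau_f(\vec x)}.
\label{eq:flux}
\end{equation}
This is the Cooper-Frye flux~\cite{CF} of the actual distribution $f$, which may be arbitrarily far from equilibrium. Since $|\vec\jmath_m|\le\rho_0$, the second term of $g_m$ vanishes where the surface is flat.

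We shall consider families of backgrounds depending smoothly on a deformation parameter $\epsilon$. The only property of the dynamics needed for our main result is the following.
\begin{quote}
(R) Near the points of the surface under study, the densities $\rho_m$ are continuous in $(\tau,\vec x,\epsilon)$ up to the surface, and $\rho_0>0$.
\end{quote}
The positivity just says that some quarks of the bin reach those points. Any dynamics which satisfies (R) is covered, whether it is described by a Langevin, a Boltzmann or a non-Gaussian kinetic equation.

For the Langevin equation the continuity can be proved. We take a bounded bin, coefficients which are smooth in $(\tau,\vec x,\vec p,\epsilon)$ with $\kappa_\perp,\kappa_\|>0$ and no runaway trajectories, and an initial distribution which depends continuously on $\epsilon$.

First, we continue the medium smoothly beyond the isotherm, and postpone the removal of the quarks in a small region above the nearly flat part of the surface. A quark in this region cannot return below the surface without first leaving the region, at which point it is removed. Hence $f$ is unchanged inside the fireball, while the points of interest have become interior points.

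Second, we write Eq.~(\ref{eq:kinetic}) as $(\sum_jX_j^2+X_0+c)f=0$, with vector fields $X_j$ built from the square root of $B^{ij}$. The $X_j$ span the three momentum directions. Their commutators with $X_0$ supply the two spatial directions, because $\partial v^a/\partial p_T^b=(\delta^{ab}-v^av^b)/E_p$ is invertible, and $X_0$ supplies the time direction. When the fields and their commutators span all directions, H\"ormander's theorem~\cite{Hormander} states that every weak solution is smooth. The underlying estimates bound each derivative of $f$ on a compact set in terms of the integral of $f$, with constants which are uniform for a smooth compact family of operators. Thus $f$ is equicontinuous for small $\epsilon$, and $\mathcal C_m$ is bounded.

Third, the law of the unabsorbed trajectories converges as $\epsilon\to0$, by the continuous dependence of stochastic differential equations on their coefficients. A quark survives at time $\tau$ if the lowest temperature $T_{\min}(\tau)$ along its path exceeds $T_{\rm dec}$. Therefore $f$ converges weakly inside the fireball, unless $T_{\min}(\tau)=T_{\rm dec}$ on a set of paths and times of positive measure. This can happen for at most countably many values of $T_{\rm dec}$. For all the others, weak convergence and equicontinuity give uniform convergence up to the surface, which is the required continuity. At fixed $\epsilon$ the first two steps suffice.

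\section{Geometry of the background medium}\label{sec:medium}
When the transverse expansion is strong, the centre of the fireball can cool before the matter around it. Hollow freeze-out surfaces of this kind have long been known in hydrodynamics~\cite{TS}. We accordingly take an undeformed system, symmetric under rotations and reflections, whose lifetime $\tau_*$ is attained only on a ring of radius $r_*>0$. Away from the ring the fireball ends a finite time earlier. Near it we write
\begin{equation}
\tau_f(r,\phi;0)=\tau_*-a(r-r_*)^2+\dots,\quad a>0,\qquad
h(\phi)\equiv\partial_\epsilon\tau_f(r_*,\phi;0).
\label{eq:ring}
\end{equation}
The backgrounds of Ref.~\cite{source} are averages of events rotated to a common angle $\Psi_n$. We idealize them as having $n$-fold rotational and mirror symmetry, with a single harmonic at first order, $h=b_n\cos n\phi$. The direction $\phi=0$ is a short axis of the initial profile.

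The existence of the ring and the sign of $b_n$ can be established explicitly for ideal Gubser flow~\cite{Gubser,GY}. With $q^{-1}$ the transverse size, the temperature and the radial velocity are
\begin{equation}
T_b=\frac{\hat T_0}{\tau\cosh^{2/3}\chi},\qquad
\sinh\chi=-\frac{1-q^2\tau^2+q^2r^2}{2q\tau},\qquad
v_{\rm fluid}=\frac{2q^2\tau r}{1+q^2\tau^2+q^2r^2}.
\end{equation}
Setting $\tau_*=\hat T_0/T_{\rm dec}$, the isotherm reads $\tau^3\cosh^2\chi=\tau_*^3$. For $q\tau_*>1$ its latest points are those with $\chi=0$. They form a ring, with
\begin{equation}
r_*^2=\tau_*^2-q^{-2},\qquad u\equiv v_{\rm fluid}(\tau_*,r_*)=\frac{r_*}{\tau_*},\qquad
\gamma\equiv\frac1{\sqrt{1-u^2}}=q\tau_*,\qquad a=\frac{q^2u^2\tau_*}{3}.
\label{eq:gubring}
\end{equation}

The sound modes of this solution were found in Refs.~\cite{GY,SS}. The lowest mode with azimuthal number $n$ is
\begin{equation}
T=T_b\left[1-\epsilon\,\delta_n(\chi)\sin^n\!\vartheta\,\cos n\phi\right],\qquad \sin\vartheta=\frac{r}{\tau\cosh\chi},
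\label{eq:mode}
\end{equation}
\begin{equation}
\delta_n''+\frac43\tanh\chi\;\delta_n'+\frac{n(n+1)}{3\cosh^2\chi}\,\delta_n=0 .
\end{equation}
In the variable $Z=(1+\tanh\chi)/2$ this becomes $Z(1-Z)\delta_{ZZ}+\frac13(1-2Z)\delta_Z+\frac13n(n+1)\delta=0$. The absence of an initial velocity perturbation means $\delta_n'(\chi_0)=0$~\cite{SS}, and for $\chi_0\to-\infty$ it selects the solution regular at $Z=0$:
\begin{equation}
\delta_n={}_2F_1\!\left(-\nu,\nu-\tfrac13;\tfrac13;Z\right),\qquad \nu(3\nu-1)=n(n+1),\quad\nu>0 .
\end{equation}
On the ring $Z=1/2$, $\sin\vartheta=u$ and $\partial_\tau\ln T_b=-1/\tau_*$, so that $b_n=-\tau_*u^n\delta_n(0)$. The parameters are those of Gauss's second summation theorem~\cite{DLMF}, which gives
\begin{equation}
b_n=-\tau_*u^n\,\frac{\sqrt\pi\;\Gamma(\frac13)}{\Gamma\!\left(\frac{1-\nu}2\right)\Gamma\!\left(\frac\nu2+\frac13\right)} .
\label{eq:bn}
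\end{equation}
For $n=2,3,4,5$ one has $b_n/(\tau_*u^n)\simeq1.155,\ 1.465,\ 0.597,\ -0.818$. The sign changes at odd integer values of $\nu$, that is at $n(n+1)=2,24,70,140,\dots$. Hence
\begin{equation}
b_n>0\quad(n=2,3,4),\qquad b_n<0\quad(n=5,6,7),\qquad b_n>0\quad(n=8,\dots,11),
\label{eq:signs}
\end{equation}
independently of the size of the system and of $T_{\rm dec}$. For $n=2,3,4$ the sound wave has changed sign by the time the ring decouples. The directions which were initially shortest are then the last to cool.

\section{Late development of the heavy-quark flow}\label{sec:flow}
We begin with a result which holds at any eccentricity. Let $\vec x_c$ be a critical point of $\tau_f$, with Hessian determinant $\mathcal D_c\neq0$. By the Morse lemma there are local coordinates $(X,Y)$, with Jacobian $|\mathcal D_c|^{-1/2}$ at $\vec x_c$, in which $\tau_f-\tau_f(\vec x_c)$ equals $XY$ for a saddle and $-(X^2+Y^2)/2$ for a maximum. For small $t$,
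\begin{equation}
\int_{|X|,|Y|<d}\!\!\!dXdY\,\delta(t-XY)=2\ln\frac{d^2}{|t|},\qquad
\int dXdY\,\delta\Big(t+\frac{X^2+Y^2}2\Big)=2\pi\,\theta(-t).
\end{equation}
Both integrals concentrate at the origin as $t\to0$, and there $g_m=\rho_m$ is continuous. Let $\tau_s$ be the height of the saddles and $\tau_e$ the end of the emission. If the rest of the surface emits at a bounded rate, Eq.~(\ref{eq:flux}) gives
\begin{equation}
J_m(\tau\to\tau_s)=\Big[\sum_{\rm saddles}\frac{2\rho_m(\vec x_c)}{\sqrt{|\mathcal D_c|}}+o(1)\Big]\ln\frac1{|\tau-\tau_s|},\qquad
J_m(\tau_e^-)=\sum_{\rm maxima}\frac{2\pi\rho_m(\vec x_c)}{\sqrt{\mathcal D_c}} .
\label{eq:vanHove}
\end{equation}

Let $w_m(\vec x)$ be the local average of $\cos m(\phi_p-\phi)$, which measures how well the momenta are aligned with the radial direction. On a mirror axis $\phi=j\pi/n$ the sine terms vanish, and $\rho_{kn}=(-1)^{jk}w_{kn}\rho_0$ for any integer $k$. Suppose that, up to symmetry, there is one highest point $\vec x_e$, on $\phi=0$, and one saddle $\vec x_s$ at height $\tau_s$, on $\phi=\pi/n$. The ratios of Eq.~(\ref{eq:vanHove}) then give
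\begin{equation}
v_{kn}(\tau_s)=(-1)^k\,w_{kn}(\vec x_s),\qquad v_{kn}(\tau_e^-)=w_{kn}(\vec x_e).
\label{eq:exact}
\end{equation}
When $w_n>0$, the harmonic $v_n$ is negative exactly where $dN/d\tau$ has its logarithmic peak, and positive at the end. Neither value vanishes with the eccentricity. If instead the last point to cool is the centre, $v_n(\tau_e^-)$ is the anisotropy at $r=0$, which does vanish with $\epsilon$.

For a weakly deformed ring we can obtain the entire curve. At fixed $\phi$ and small $\epsilon$, the function $\tau_f$ has one non-degenerate maximum in $r$ near $r_*$. Its height is $\tau_r(\phi)=\tau_*+\epsilon h_\epsilon(\phi)$, where $h_\epsilon\to h$ together with its derivatives. The critical points of $\tau_f$ near the ring are those of $\tau_r$. For $h=b_n\cos n\phi$ with $b_n>0$ they are therefore placed as assumed in Eq.~(\ref{eq:exact}).

We replace $r$ by the smooth coordinate $s$ defined by $\tau_f=\tau_r(\phi)-s^2$, and set $G_m=g_m\,r\,\partial r/\partial s$. For $\tau-\tau_*=O(\epsilon)$ only the neighbourhood of the ring emits, and the $s$ integral in Eq.~(\ref{eq:flux}) gives exactly
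\begin{equation}
J_m=\int_{\tau_r>\tau}\!\!d\phi\;\frac{G_m(\bar s,\phi)+G_m(-\bar s,\phi)}{2\bar s},\qquad
U_m=\int_{\tau_r>\tau}\!\!d\phi\int_{-\bar s}^{\bar s}\!ds\,G_m(s,\phi),
\end{equation}
with $\bar s=\sqrt{\tau_r(\phi)-\tau}=O(\sqrt\epsilon)$. As $\epsilon\to0$ one has $\nabla\tau_f\to0$ and $\partial r/\partial s\to a^{-1/2}$ in this range. By (R) and the symmetry of the undeformed system, uniformly in $\phi$,
\begin{equation}
G_m\to\mathcal N\,w_m\,e^{im\phi},\qquad \mathcal N=\frac{r_*\,\rho_0(\tau_*,r_*)}{\sqrt a}.
\end{equation}
From now on $w_m$ denotes the value on the undeformed ring. Writing $\tau=\tau_*+\epsilon t$ and $(y)_+^\alpha=y^\alpha\theta(y)$, we find
\begin{align}
J_m&=\mathcal N\epsilon^{-1/2}\Big[w_m\oint d\phi\;e^{im\phi}\big(h(\phi)-t\big)_+^{-1/2}+o(1)\Big],\label{eq:Jscal}\\
U_m&=2\mathcal N\epsilon^{1/2}\Big[w_m\oint d\phi\;e^{im\phi}\big(h(\phi)-t\big)_+^{1/2}+o(1)\Big].\label{eq:Uscal}
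\end{align}
The second limit holds for every $t$, and the first for every $t$ which is not a critical value of $h$. Indeed, the zeros of $h-t$ are then simple, and using $h_\epsilon$ as integration variable near each of them shows that the integrand converges in $L^1$.

We now take $h=b_n\cos n\phi$ with $b_n>0$, and define $\Delta=\epsilon b_n$ and $\xi=(\tau-\tau_*)/\Delta$. Only the harmonics $m=kn$ survive, and they involve
\begin{equation}
\Phi_k(\xi)=\oint d\theta\,\cos k\theta\,(\cos\theta-\xi)_+^{-1/2}=
\begin{cases}\sqrt2\,\pi\,P_{k-1/2}(\xi), & -1<\xi<1,\\[2pt]
2\sqrt2\,(-1)^kQ_{k-1/2}(-\xi), & \xi<-1.\end{cases}
\end{equation}
These are the Mehler-Dirichlet and Heine representations of the Legendre functions~\cite{DLMF}. We have thus shown that
\begin{equation}
\lim_{\epsilon\to0}v_{kn}(\tau_*+\xi\Delta)=w_{kn}F_k(\xi),\qquad
F_k(\xi)=\begin{cases}\dfrac{P_{k-1/2}(\xi)}{P_{-1/2}(\xi)}, & -1<\xi<1,\\[10pt]
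(-1)^k\dfrac{Q_{k-1/2}(-\xi)}{Q_{-1/2}(-\xi)}, & \xi<-1.\end{cases}
\label{eq:main}
\end{equation}
The functions $F_k$ do not depend on $n$, on the quark mass, on the momentum bin, on the transport coefficients or on the equation of state. For $b_n<0$ one takes $\Delta=\epsilon|b_n|$ and multiplies the result by $(-1)^k$.

The case $k=1$ is the one that was simulated. It is the familiar time average of $\cos\theta$ for a pendulum of energy $-\xi$. With $\mu=(1-\xi)/2$, the substitution $\sin(\theta/2)=\sqrt\mu\,\sin\psi$ expresses it through the complete elliptic integrals of parameter $\mu$:
\begin{equation}
F_1(\xi)=\frac{2\eE(\mu)}{\eK(\mu)}-1,\qquad -1<\xi<1 .
\label{eq:F1}
\end{equation}
For $\xi<-1$ the function $F_1$ is negative, and behaves as $-1/(4|\xi|)$ far from the peak. At $\xi=-1$ it reaches $-1$ in a logarithmic cusp. Since $\eE/\eK$ decreases with $\mu$, it then rises monotonically to $+1$ at $\xi=1$. Its only zero is at $2\eE=\eK$, that is at $\mu_0\simeq0.8261$. The time $\tau_z$ at which $v_n$ changes sign therefore satisfies
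\begin{equation}
\frac{\tau_z-\tau_s}{\tau_e-\tau_s}\;\to\;1-\mu_0\simeq0.174 .
\label{eq:zero}
\end{equation}

Let us see what the two lobes contribute to the final signal. By Eq.~(\ref{eq:Uscal}), $U_{kn}\simeq2\mathcal N\sqrt\Delta\,w_{kn}S_k(\xi)$, where $S_k=\oint d\theta\cos k\theta\,(\cos\theta-\xi)_+^{1/2}$. An integration by parts gives
\begin{equation}
S_1(\xi)=\frac12\oint d\theta\,\sin^2\!\theta\,(\cos\theta-\xi)_+^{-1/2},
\end{equation}
which is positive for $\xi<1$ and tends to zero as $\xi\to-\infty$. Since $S_1'=-\Phi_1/2$, we obtain the sum rule
\begin{equation}
\int_{-\infty}^1d\xi\,\Phi_1(\xi)=0 .
\label{eq:sumrule}
\end{equation}
The negative and the positive lobe have equal areas at leading order. To evaluate them we use the same substitution as before, which for $|\xi|\le1$ gives
\begin{equation}
S_0=4\sqrt2\,\big[\eE-(1-\mu)\eK\big],\qquad S_1=\frac{4\sqrt2}3\big[(2\mu-1)\eE+(1-\mu)\eK\big].
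\end{equation}
Let $N_s=U_0(\tau_s)\simeq8\sqrt2\,\mathcal N\sqrt\Delta$ be the number of quarks which decouple after the peak. Setting $\mu=1$ and $\mu=\mu_0$, we find
\begin{equation}
\frac{U_n(\tau_s)}{N_s}\to\frac{w_n}3,\qquad
\frac{U_n(\tau_z)}{N_s}\to\frac{\eE(\mu_0)}3\,w_n\simeq0.387\,w_n .
\label{eq:areas}
\end{equation}
Each lobe thus has an area of order $\sqrt\epsilon$, whereas the final flow is of order $\epsilon$ in the linear-response regime. The flow accumulated up to time $\tau$ is the final one minus $U_n(\tau)$. For $w_n>0$ and small $\epsilon$ it must therefore become negative before the end, by an amount much larger than its final value.

The lobes do not even constrain the term of order $\epsilon$. Choose any smooth function $\tilde h(\phi)$, a constant $c\ge\max|h-\tilde h|$, and a smooth bump $0\le\varpi\le1$ supported in $[-1,1]$ with $\varpi(0)=1$. Let the quarks decouple slightly earlier, on the surface
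\begin{equation}
\tilde\tau_f=\tau_f-\epsilon\,\varpi\Big(\frac{r-r_*}\ell\Big)\big[c+h(\phi)-\tilde h(\phi)\big].
\end{equation}
For fixed small $\ell$ and $\epsilon\to0$ this surface is again nearly flat, so $f$ is unchanged below it. Eq.~(\ref{eq:Jscal}) applies with $h$ replaced by $\tilde h-c$. The choice $\tilde h=-h$ reverses both lobes. On the other hand, we can integrate Eq.~(\ref{eq:moments}) over the slab between the two surfaces, whose volume is at most $8\pi r_*\ell c\,\epsilon$. Gauss's theorem then gives
\begin{equation}
\Big|\int d\tau\,(\tilde J_m-J_m)\Big|\le8\pi r_*\,\ell\,c\,\epsilon\,\sup|\mathcal C_m| .
\label{eq:nogo}
\end{equation}
If $\mathcal C_m$ is bounded near the ring, as it is for the Langevin equation, the final response per unit $\epsilon$ changes by $O(\ell)$. This can be made as small as we like.

Finally, Eq.~(\ref{eq:Jscal}) holds for an arbitrary deformation and can be applied event by event. Suppose that the displacement $\delta\tau(\phi)=\epsilon h(\phi)$ and the reference flow vector $q_n$ of the soft particles are jointly Gaussian, with zero mean and a rotation-invariant distribution. This is a model for harmonics driven by small fluctuations. Let $\sigma^2=\ev{\delta\tau^2}$, $\zeta=(\tau-\tau_*)/\sigma$ and $\delta\tau_n=\oint\frac{d\phi}{2\pi}e^{in\phi}\delta\tau$. The average of the leading term of Eq.~(\ref{eq:Jscal}) is
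\begin{equation}
\ev{J_0}=2\pi\mathcal N\int_0^\infty\frac{dy}{\sqrt y}\,\frac{e^{-(y+\sigma\zeta)^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}
=\frac{2\pi\mathcal N}{\sqrt{2\sigma}}\,e^{-\zeta^2/4}D_{-1/2}(\zeta),
\end{equation}
where $D_\alpha$ is the parabolic cylinder function. At given $\delta\tau(\phi)$, the conditional mean of $q_n^*$ is $e^{-in\phi}\ev{q_n^*\delta\tau_n}\,\delta\tau(\phi)/\sigma^2$. Multiplying a Gaussian density by $\delta\tau/\sigma^2$ is the same as taking minus its derivative, so that $\ev{q_n^*J_n}=-w_n\ev{q_n^*\delta\tau_n}\,\partial_\tau\ev{J_0}$. The scalar-product harmonic is therefore
\begin{equation}
v_n^{\rm SP}(\tau)=-w_nc_n\,\frac{d}{d\tau}\ln\Big\langle\frac{dN}{d\tau}\Big\rangle_{\rm ev}
=\frac{w_nc_n}\sigma\,\frac{D_{1/2}(\zeta)}{D_{-1/2}(\zeta)},\qquad
c_n=\frac{{\rm Re}\ev{q_n^*\delta\tau_n}}{\sqrt{\ev{|q_n|^2}}} .
\label{eq:ebe}
\end{equation}
The function $D_{1/2}$ has a single real zero, at $\zeta\simeq-0.765$. The two cancelling lobes survive the fluctuations, but the cusp is smoothed out. The peak of the emission rate now coincides with the \emph{zero} of $v_n$, whereas on an averaged background it coincides with the minimum.

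\section{Analytic results versus transport calculations}\label{sec:results}
The shape in Eq.~(\ref{eq:main}) is universal, but its sign and size depend on $w_n$. We now compute this amplitude in three cases.

For thermalized quarks $f\propto\exp[-\gamma(E_p-u\,p_T\cos(\phi_p-\phi))/T_{\rm dec}]$, with $u$ the fluid velocity on the ring. At fixed $p_T$ this gives a ratio of modified Bessel functions,
\begin{equation}
w_m^{\rm th}=\frac{I_m(\alpha)}{I_0(\alpha)}>0,\qquad \alpha=\frac{\gamma u\,p_T}{T_{\rm dec}} .
\label{eq:wth}
\end{equation}

Intermediate couplings can be treated for non-relativistic quarks in a flow $H(\tau)\vec x$ with $H\ge0$, if losses through the earlier part of the surface are neglected. We allow any drag $\eta_D(\tau)\ge0$ and any diffusion coefficient $\kappa(\tau)$. The Langevin equation is linear, so an isotropic and uncorrelated Gaussian initial state stays Gaussian. For each Cartesian component
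\begin{equation}
\frac{d\langle xp\rangle}{d\tau}=\frac{\langle p^2\rangle}M-\eta_D\langle xp\rangle+\eta_DMH\langle x^2\rangle ,
\end{equation}
and hence $\langle xp\rangle>0$ after the initial time. The amplitude is again $I_m(\alpha)/I_0(\alpha)$, now with $\alpha=\langle xp\rangle r_*p_T/(\langle x^2\rangle\langle p^2\rangle-\langle xp\rangle^2)$. It is positive at every coupling. The same follows for superpositions of Gaussians, which include power-law spectra.

The third case is that of relativistic quarks which do not interact at all, in the background~(\ref{eq:mode}). We produce them at $\tau=0$ with $p_z=0$, isotropic transverse momenta and a density proportional to the initial entropy density,
\begin{equation}
n_0(\vec x)\propto\frac1{(1+q^2r^2)^2}\Big[1-3\epsilon\Big(\frac{2qr}{1+q^2r^2}\Big)^n\cos n\phi\Big].
\end{equation}
We first check that no trajectory ending on the ring has left the fireball before. Consider $\vec x=\vec x_*-\vec v(\tau_*-\tau)$ with $v\le1$ and put $y=\tau/\tau_*$. Eq.~(\ref{eq:gubring}) gives
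\begin{equation}
|\sinh\chi|=\frac{q(\tau_*-\tau)}{2\tau}\Big[\tau_*+\tau-2\vec x_*\!\cdot\vec v+v^2(\tau_*-\tau)\Big]\le\gamma(1+u)\frac{1-y}y .
\end{equation}
The point is inside the fireball if $\sinh^2\chi<y^{-3}-1$. This is guaranteed for all $0<y<1$ when
\begin{equation}
\frac{1+u}{1-u}<\min_{0<y<1}\frac{1+y+y^2}{y(1-y)}=3+2\sqrt3,\qquad\text{that is}\qquad u<\sqrt3-1\simeq0.73 .
\end{equation}
The inequality is strict and the surface is nearly flat close to the ring, so the conclusion extends to nearby points and to small $\epsilon$. There $f$ is $n_0(\vec x-\vec v\tau)$ times the initial spectrum, and (R) holds.

On the undeformed ring this gives $f\propto[1-\beta\cos(\phi_p-\phi)]^{-2}$, with $\beta=2uv/(1+v^2)$. The Fourier coefficients of $(A-B\cos\theta)^{-1}$ are $\lambda^m/\sqrt{A^2-B^2}$, where $\lambda=B/(A+\sqrt{A^2-B^2})$. Differentiating them with respect to $A$, we obtain
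\begin{equation}
w_m^{\rm free}=\Big(\frac\beta{1+\sqrt{1-\beta^2}}\Big)^m\Big(1+m\sqrt{1-\beta^2}\Big)>0 .
\label{eq:wfree}
\end{equation}
As an illustration, take $u=0.7$, $M=1.5$~GeV, $p_T=2$~GeV and $T_{\rm dec}=155$~MeV. Then $(w_2,w_3)\simeq(0.38,0.20)$ without interactions and $(0.85,0.69)$ in equilibrium. Free streaming alone produces lobes of the same order as complete thermalization.

In this example the early-time sign can also be found. We work at first order in $\epsilon$ and set $q=1$. For $\tau\to0$ the isotherm is nearly flat and lies at a large radius $R\simeq(4\tau_*^3/\tau)^{1/4}$. There
\begin{equation}
n_0\simeq r^{-4}\big[1-\epsilon_R(R/r)^n\cos n\phi\big],\qquad \epsilon_R=3\epsilon\,(2/R)^n,
\end{equation}
and the fireball ends at $r=R\,(1-\frac14\epsilon_R\cos n\phi)$. The number of quarks of velocity $\vec v$ which have decoupled is $\int_{\rm out}n_0(\vec x-\vec v\tau)\,d^2x$, equal to $\pi/R^2$ at leading order. Its $n$-th harmonic starts with the term $\frac1{n!}(-v\tau/2)^n\int_{\rm out}\partial_+^nn_0\,d^2x$, where $\partial_+=\partial_x+i\partial_y$.

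We have $\partial_+^nr^{-4}=(-2)^n(n+1)!\,r^{-4-n}e^{in\phi}$. Moreover, $r^{-n}e^{-in\phi}$ is annihilated by $\partial_+$, and the complex-conjugate part of the perturbation drops out of the angular integral. The shift of the boundary and the change of the density then give, respectively, the two terms of
\begin{equation}
\int_{\rm out}\partial_+^nn_0\,d^2x=\pi\epsilon_R\,(-2)^n(n+1)!\,R^{-2-n}\Big[\frac14-\frac1{2(n+1)}\Big].
\end{equation}
The flow of all the quarks which have decoupled by a small time $\tau$ is therefore
\begin{equation}
v_n^{\rm early}\simeq\frac{n-1}4\,\epsilon_R\Big(\frac{v\tau}R\Big)^n>0\qquad(n\ge2).
\label{eq:early}
\end{equation}

Eqs.~(\ref{eq:signs}), (\ref{eq:main}), (\ref{eq:wfree}) and~(\ref{eq:early}) together show the following. For $n=2,3,4$, for $0<u<\sqrt3-1$ and for small $\epsilon$, non-interacting quarks have a positive $v_n$ at early times, a negative minimum at the peak of the emission, and a large positive $v_n$ at the end. Their final flow is exactly zero, because their momenta never change.

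We can now return to the observations of Ref.~\cite{source}. There, the last quarks decouple along the direction of the event plane, in agreement with the sign $b_2>0$ of Eq.~(\ref{eq:bn}). The minimum of $v_2$ occurs at $\tau\approx7$~fm/c, where the emission is concentrated. This is the coincidence required by Eqs.~(\ref{eq:vanHove}) and~(\ref{eq:exact}). The cusp is approached only logarithmically, so finite time bins make it look shallower than the final peak.

The similarity between $v_2(\tau)$ and $v_3(\tau)$, and between the two sets of transport coefficients, reflects the fact that all these cases share the function $F_1$. The likeness to the fluid cells has the same origin. If $\phi_p$ is replaced by the azimuth of the fluid velocity, the derivation goes through with $w_n=1$ for an outward flow.

These comparisons are qualitative. Quantitative tests are provided by Eqs.~(\ref{eq:zero}) and~(\ref{eq:areas}), which contain no parameter once $w_n$ is read from the end of the curve. Eq.~(\ref{eq:main}) also predicts that, for $w_4>0$, an elliptic deformation alone produces a $v_4(\tau)$ of order one, positive both at the peak of the emission and at its end.

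\section{Discussion and outlook}\label{sec:discussion}
We have replaced a pattern seen in simulations for two harmonics and two choices of transport coefficients by a law valid for all of them. At any eccentricity, the saddles and maxima of the decoupling surface fix the harmonics at the peak and at the end of the emission. At small eccentricity the whole late-time curve is given by Eq.~(\ref{eq:main}), or by Eq.~(\ref{eq:ebe}) for Gaussian fluctuations. The heavy-quark dynamics enters only through the alignment $w_n$, which can be obtained from a single azimuthally symmetric calculation.

The final flow is of course the sum of the contributions from all decoupling times, as stated in Ref.~\cite{source}. However, the late lobes in this sum arise because equal-time slices cut a nearly flat surface. They cancel at leading order, they can be reversed at almost no cost in the final signal, and they appear when there is no interaction at all. Their presence therefore cannot discriminate between escape and collective drag. A quantity free from this effect is the anisotropy of all the quarks, inside and outside the fireball, at a given time, as considered in Ref.~\cite{RvH}. By Eq.~(\ref{eq:moments}) its numerator changes at the rate $\int d^2x\,\mathcal C_m$, and thus responds only to the interactions for a bin in $p_T$.

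Our results have definite limits. They assume boost invariance and a sharp decoupling surface, and the scaling functions are the leading terms at small deformation. We have shown that $w_n$ is positive in three cases, not for every source and dynamics. The signs~(\ref{eq:signs}) refer to the lowest radial mode of an ideal conformal fluid, and viscosity or a realistic equation of state may shift the harmonic at which the orientation flips. We have not produced new predictions for the measured, time-integrated harmonics, which also depend on hadronization. The natural next steps are to test Eqs.~(\ref{eq:zero}), (\ref{eq:areas}) and~(\ref{eq:ebe}) with existing transport codes, and to look for the inversion of the late lobes at $n=5$.

\end{document}
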